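\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

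\begin{document}
\title[Newton polygons for $P(x^s)$ with $P$ arbitrary]{Newton polygons for exponential sums of $P(x^s)$ with $P$ an arbitrary Laurent polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 14G15, 34M40}

\begin{abstract}
Let $P$ be a Laurent polynomial over a finite field of characteristic $p$, with poles of orders $d_1,d_2\geq1$, which is not a Laurent polynomial in $x^m$ for any $m>1$. Put $e=(d_1+d_2)/\gcd(d_1,d_2)$. We prove that if $\chi$ is a multiplicative character of order less than $p/C$ with $\chi^e\neq1$, then the slopes of the $L$-function of $P$ twisted by $\chi$ are within $C/p$ of the Hodge-Stickelberger slopes. Here $C$ depends only on $d_1,d_2$. No genericity is assumed, and the condition $\chi^e\neq1$ cannot be weakened in general. This reduces the asymptotic behavior of the Newton polygon of $P(x^s)$ to the case $s\mid e$.

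We also give one explicit Zariski dense open set on which the limit formula holds for all $s$ and all residue classes of $p$, with an error uniform in $s$. These results strengthen the main theorem of Blache, F\'erard and Zhu, and correct its limit polygon when there are two poles.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1\geq1$ and $d_2\geq0$, and put $n=d_1+d_2$. Let $\A$ be the variety of Laurent polynomials $P(x)=\sum_{i=-d_2}^{d_1}a_ix^i$ with $a_{d_1}\neq0$, and with $a_{-d_2}\neq0$ if $d_2\geq1$. Let $p>n$ be a prime, $q=p^a$, and $\zeta_p$ a primitive $p$-th root of unity. To $P\in\A(\F_q)$ and a character $\chi$ of $\F_q^\times$ one attaches
\[
S_m(P,\chi)=\sum_{x\in\F_{q^m}^\times}\chi(N_{\F_{q^m}/\F_q}x)\,\zeta_p^{\Tr_{\F_{q^m}/\F_p}P(x)},\quad
L(P,\chi;T)=\exp\sum_{m\geq1}S_m(P,\chi)\frac{T^m}{m}.
\]
By Weil's theorem $L(P,\chi;T)$ is a polynomial of degree $n$. Its reciprocal roots are algebraic integers of absolute value $\sqrt q$, except for one root of unity when $d_2=0$ and $\chi=1$. We write $\NP(P,\chi)$ for its $q$-adic Newton polygon, viewed as a function on $[0,n]$, and omit $\chi$ when it is trivial. The polygon does not change when $\F_q$ is enlarged.

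Put $w(y)=y/d_1$ for $y\geq0$ and $w(y)=-y/d_2$ for $y<0$ (this is $+\infty$ if $d_2=0$). For $0\leq\lambda<1$ let
\[
h_1(\lambda)\leq\dots\leq h_n(\lambda)
\]
be the numbers $w(j+\lambda)$, $-d_2\leq j<d_1$. The \emph{exponent} of $\chi$ is the $\lambda\in[0,1)$ with $\chi=\omega^{-(q-1)\lambda}$, where $\omega$ is the Teichm\"uller character. Let $\HS(\chi)$ be the polygon with slopes
\[
\bar h_k(\lambda)=\frac1a\sum_{\ell=0}^{a-1}h_k(\{p^\ell\lambda\}),\qquad 1\leq k\leq n.
\]
This is the lower bound for $\NP(P,\chi)$ of Adolphson and Sperber \cite{AS}. For $s$ prime to $p$, the \emph{Hodge-Stickelberger polygon} $\HS(\nu,s)$ has the slopes $\bar h_k(r/s)$ with $1\leq k\leq n$ and $0\leq r<s$. It depends on $p$ only through $\nu=p\bmod s$.

The main theorem of Blache, F\'erard and Zhu \cite[Theorem 1.4]{BFZ} asserts that for each $s$ and $\nu$ there is a Zariski dense open set $\cU_\nu$ over $\Q$ such that, for $P\in\cU_\nu(\overline\Q)$, the Newton polygon of $P(x^s)$ tends to a Hodge-Stickelberger polygon as $p\to\infty$ with $p\equiv\nu\bmod s$.

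\begin{remark}\label{R:correction}
In \cite{BFZ} the weights are averaged over $\ell$ before they are sorted. This gives our polygon if $\nu=1$, and also if $d_2=0$, apart from the trivial slope $0$. With two poles the order of the operations matters, and \cite[Theorems 1.2 and 1.4]{BFZ} do not hold as stated. For $d_1=d_2=1$, $s=3$, $\nu=2$ they predict the slopes $0,\frac12,\frac12,\frac12,\frac12,1$, whereas the limit has slopes $0,\frac13,\frac13,\frac23,\frac23,1$ (see Remark \ref{R:Kl}). The cause is that the integers $k_1,k_2$ of \cite[Section 3.3]{BFZ} can vary along the Frobenius orbit.
\end{remark}

The case $s=1$ is due to Zhu \cite{Zhu} and to Li and Zhu \cite{LZ}. For $d_2=0$ the generic twisted polygons were studied by Blache and F\'erard \cite{BF}. Asymptotic results in several variables were obtained by Blache \cite{Bl} and Ren \cite{Ren}. These results concern generic members of a family. Our main result applies to every member.

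Call $P$ \emph{primitive} if it is not a Laurent polynomial in $x^m$ for any $m>1$. In the study of $P(x^s)$ this is only a normalization, since $m$ can be absorbed into $s$. For $d_2\geq1$ put
\[
e=\frac{d_1+d_2}{\gcd(d_1,d_2)}.
\]
We write $\|y\|$ for the distance from $y$ to $\Z$. In the statements below, $C$ is a sufficiently large constant depending only on $d_1$ and $d_2$.

\begin{theorem}\label{T:1}
Let $d_2\geq1$ and let $P\in\A(\F_q)$ be primitive. If the exponent $\lambda$ of $\chi$ satisfies $\|ep^\ell\lambda\|>C/p$ for all $\ell\geq0$, then
\begin{equation}\label{E:main}
0\leq\NP(P,\chi)-\HS(\chi)\leq C/p .
\end{equation}
In particular \eqref{E:main} holds for every $\chi$ of order less than $p/C$ with $\chi^e\neq1$.
\end{theorem}

The exceptional set is sharp. Whenever $\gcd(d_1,d_2)\geq4$, there is a primitive $P$ for which \eqref{E:main} fails at every $\chi$ with $\chi^e=1$, for infinitely many $p$ (Proposition \ref{P:sharp}).

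To reach these characters we impose an explicit condition. Let $c_1,\dots,c_n$ be the values of $P$ at the roots of $x^{d_2+1}P'(x)$, counted with multiplicity. Call $P$ \emph{separated} if $\sum m_ic_i\neq0$ for all nonzero $(m_i)\in\Z^n$ with $|m_i|\leq2$ and $\sum m_i=0$. This defines an open set $\cU\subset\A$ over $\Q$, and likewise over $\F_p$. Over $\Q$ it is dense, because the matrix $(\partial c_i/\partial a_j)=(\xi_i^j)_{-d_2\leq j<d_1}$ is invertible when the roots $\xi_i$ are distinct. A separated $P$ is primitive.

\begin{theorem}\label{T:2}
Let $p>C$ and $P\in\cU(\F_q)$. If $d_2=0$, then \eqref{E:main} holds for every $\chi$. If $d_2\geq1$, it holds for every $\chi$ with $\chi^e=1$.
\end{theorem}

\begin{theorem}\label{T:3}
Let $p>Cs$.
\begin{enumerate}
\item[(i)] Let $d_2\geq1$, let $P\in\A(\F_q)$ be primitive, and put $s_0=\gcd(s,e)$. The slopes of $\NP(P(x^s))$ are those of $\NP(P(x^{s_0}))$ together with numbers $\alpha_{k,r}$, for $1\leq k\leq n$ and $0\leq r<s$ with $s\nmid er$, such that
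\[
|\alpha_{k,r}-\bar h_k(r/s)|\leq C/p .
\]
\item[(ii)] Let $P\in\cU(\F_q)$. Each slope of $\NP(P(x^s))$ is within $C/p$ of the corresponding slope of $\HS(\nu,s)$. If $d_2=0$, this holds for all $p>C$ and all $s$ prime to $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:1}
Let $P\in\A(\overline\Q)$, and let $\mathcal P$ run through a sequence of primes of $\overline\Q$ over primes $p\equiv\nu\bmod s$ with $p\to\infty$.
\begin{enumerate}
\item[(i)] If $P\in\cU(\overline\Q)$, then $\NP(P(x^s)\bmod\mathcal P)\to\HS(\nu,s)$. Thus a single open set serves for all $s$ and $\nu$.
\item[(ii)] If $d_2\geq1$ and $P$ is primitive, this limit formula holds for $s$ if and only if it holds for $\gcd(s,e)$.
\end{enumerate}
For $d_2\geq1$ the same statements hold for the Newton polygon of the Artin-Schreier curve $y^p-y=P(x^s)$, scaled by $1/(p-1)$.
\end{corollary}

\begin{proof}
Being primitive or separated is preserved by reduction at large primes, so Theorem \ref{T:3} applies. The numerator of the zeta function of the curve is the product of the $p-1$ Galois conjugates of $L(P(x^s);T)$, and they have the same polygon.
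\end{proof}

We do not compute $C$. Nor do we determine the polygons at the $e$ exceptional characters when $P$ is not separated; see Section \ref{S:7}.

The proof rests on the fact that, for large $p$, the rows of Dwork's matrices approximate solutions of the differential system satisfied by $\int x^{\lambda+j}\exp(tP)\,dx/x$. We need certain minors of such solutions to be nonzero. Section \ref{S:2} collects some Lie theory and Section \ref{S:3} the Dwork theory. In Section \ref{S:4} we attach a Lie algebra to the system and show that it is special linear or symplectic for every primitive $P$. Theorems \ref{T:1} and \ref{T:2} are proved in Section \ref{S:5}, and Theorem \ref{T:3} in Section \ref{S:6}.

Several ideas come from elsewhere. The Lie algebra is generated by Ramis's exponential tori. The use of hypotheses on critical values follows Gabber and Katz \cite{Katz}. The positivity used in Section \ref{S:4.3} is the one underlying the work of Sabbah \cite{Sa} and of Hertling and Sabbah \cite{HSa} on Fourier-Laplace transforms. The appeal to transcendence in Section \ref{S:5} is in the spirit of Simpson \cite{Si}.

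\section{Three lemmas about Lie algebras}\label{S:2}

Let $V$ be a complex vector space of finite dimension at least $2$. Let $\fa\subset\mathfrak{gl}(V)$ be a Lie algebra which contains the scalars and acts irreducibly. Then $\fa=\C\oplus\fg$ with $\fg\subset\fsl(V)$ semisimple, and the trace form is nondegenerate on $\fa$. Since derivations of $\fg$ are inner, Schur's lemma shows that $\fa$ is its own normalizer in $\mathfrak{gl}(V)$. We call $\fa$ \emph{large} if $\fg$ is $\fsl(V)$ or $\mathfrak{sp}(V)$.

\begin{lemma}\label{L:log}
Let $(\ ,\ )$ be a positive Hermitian form on $V$, and let $M=\exp(2\pi\ii H)$, where $H$ is self-adjoint with eigenvalues in $(0,1)$. Put $S(v,v')=((1-M)^{-1}v,v')$ and define $X^\dagger$ by $S(Xv,v')=S(v,X^\dagger v')$. If $\fa^\dagger=\fa$, then $H\in\fa$.
\end{lemma}

\begin{proof}
The adjoint of $(1-M)^{-1}$ is $-M(1-M)^{-1}$. Hence
\[
2\operatorname{Re}S(v,v)=(v,v),\qquad \overline{S(v',v)}=S(-Mv,v').
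\]
The map $\sigma(X)=-X^\dagger$ is an antilinear automorphism of $\fg$ with $\sigma^2=\Ad M^{-1}$. It therefore lies in a compact group of automorphisms of the real Lie algebra $\fg$. By Cartan's fixed point theorem it commutes with a Cartan involution, so it preserves a compact real form $\mathfrak k$ of $\fg$.

Let $\langle\ ,\ \rangle$ be a $\mathfrak k$-invariant positive Hermitian form on $V$; it is unique up to a scalar. Write $S(v,v')=\langle Uv,v'\rangle$. For $X\in\mathfrak k$ we have $X^\dagger\in\mathfrak k$, and so $UXU^{-1}=\sigma(X)$. Thus $U$ normalizes $\mathfrak k$, and after rescaling $\langle\ ,\ \rangle$ it is unitary.

The two displayed identities now say that the eigenvalues of $U$ have positive real part and that $U^{-2}=-M$. Hence $U^{-1}=\exp(\pi\ii(H-\frac12))$, and $\exp(\pi\ii\ad H)$ preserves $\fa$. The eigenvalues of $\ad H$ lie in $(-1,1)$, where $y\mapsto\exp(\pi\ii y)$ is injective. So $\ad H$ is a polynomial in $\exp(\pi\ii\ad H)$, and $H$ normalizes $\fa$.
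\end{proof}

\begin{lemma}\label{L:rank}
{\rm(i)} If $\fa$ contains a nilpotent element of rank one, then it is large.

{\rm(ii)} Suppose $\fg$ contains a nonzero element of rank at most two. Then $\fg=\fsl(V)$, or $V$ is a self-dual $\fg$-module, or $V=V_1\otimes\C^2$ with $\fg=\fg_1\oplus\fsl_2$.
\end{lemma}

\begin{proof}
Part (i) is the unipotent case of the theorem on pseudoreflections of Kazhdan-Margulis, Gabber and Beukers-Heckman \cite[Theorem 1.4]{Katz}.

(ii) Apply Borel's fixed point theorem to the projective variety of elements of rank at most two. We find that the root vector of the highest root $\beta$ of some simple ideal $\fg_1$ has rank at most two. Write $V=V_1\otimes V_2$ with $V_1$ irreducible under $\fg_1$. Then $\dim V_2\leq2$, and equality gives the third alternative. By (i) we may thus assume that $\fg$ is simple and the rank is two.

The nontrivial part of $V$ under the $\fsl_2$ of $\beta$ is then $\C^3$ or $\C^2\oplus\C^2$. In the first case all roots pair evenly with $\beta^\vee$, so $\fg=\fsl_2$ and $V$ is self-dual. In the second case the highest weights $\varpi$ of $V$ and $\varpi^*$ of $V^*$ pair to $1$ with $\beta^\vee$, so they are fundamental weights. The eigenspace $\beta^\vee=1$ has weights $\varpi$ and $\varpi-\alpha$, where $\alpha$ is a simple root orthogonal to $\beta$ with $\langle\varpi,\alpha^\vee\rangle=1$. The lowest weight is therefore $\varpi-\alpha-\beta$. Hence $\langle\varpi^*,\alpha^\vee\rangle=1$, and $\varpi^*=\varpi$.
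\end{proof}

\begin{lemma}\label{L:transversal}
Let $G$ be $\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$. If $\bv\in\bigwedge^kV$ and $\phi\in\bigwedge^kV^*$ are nonzero and decomposable, then $\langle g\bv,\phi\rangle\neq0$ for some $g\in G$.
\end{lemma}

\begin{proof}
A Borel subgroup of $G$ fixes exactly one subspace of $V$ of each dimension. By Borel's fixed point theorem, the closure of $\C^\times G\bv$ contains the wedge of the $k$ highest weight vectors of $V$. Using the opposite Borel subgroup, the closure of $\C^\times G\phi$ contains the wedge of the dual vectors. These two wedges pair nontrivially.
\end{proof}

\section{Dwork theory for twisted exponential sums}\label{S:3}

\subsection{The weights}

Put $\Lambda=\Z$ and $D=\operatorname{lcm}(d_1,d_2)$ if $d_2\geq1$, so that $1/d_1+1/d_2=e/D$. Put $\Lambda=\Z_{\geq0}$ and $D=d_1$ if $d_2=0$. For $0\leq\lambda<1$, the $h_k(\lambda)$ are the $n$ smallest values of $w(j+\lambda)$ with $j\in\Lambda$.

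Two weights whose indices are both $\geq0$, or both $<0$, differ by a nonzero element of $\frac1D\Z$. On the other hand
\begin{equation}\label{E:gap}
w(j+\lambda)-w(j'+\lambda)\in\tfrac1D(e\lambda+\Z)\qquad(j'<0\leq j).
\end{equation}

\begin{lemma}\label{L:weights}
Let $1\leq k<n$. Then $h_k(\lambda)\leq1-1/n$. If $h_k(\lambda)=h_{k+1}(\lambda)$, then $d_2\geq1$ and $\lambda\equiv d_1k/n\bmod\Z$.
\end{lemma}

\begin{proof}
The case $d_2=0$ is clear. Otherwise only $1-(1-\lambda)/d_1$ and $1-\lambda/d_2$ can exceed $1-1/n$, and they cannot both do so. If $h_k=h_{k+1}=h$, then $h=(j+\lambda)/d_1=(j'-\lambda)/d_2$ with $j\geq0$ and $j'\geq1$. There are $j+1+j'=k+1$ weights $\leq h$. So $nh=j+j'=k$ and $\lambda\equiv d_1h$.
\end{proof}

When $k$ is fixed we put $W(\lambda)=h_1(\lambda)+\dots+h_k(\lambda)$. A $k$-element set $I\subset\Lambda$ is \emph{minimal for $\lambda$} if $\sum_{j\in I}w(j+\lambda)=W(\lambda)$. For $k<n$ such a set is an interval in $[-d_2,d_1)$, starting at $0$ if $d_2=0$. There are two minimal sets if $h_k(\lambda)=h_{k+1}(\lambda)$, and one otherwise.

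\subsection{The trace formula}

Let $E$ be the Artin-Hasse exponential, and choose $\gamma$ with $E(\gamma)=\zeta_p$. Then $\ord_\gamma p=p-1$. Let $\hat a_i\in\Z_q$ be the Teichm\"uller lifts, $\tau$ the Frobenius of $\Z_q$, and
\[
\prod_iE(t\hat a_iX^i)=\sum_{m\in\Z}F_m(t)X^m .
\]
We have $F_m\in\Z_q[[t]]$ and $\ord_tF_m\geq w(m)$.

Let $\chi$ have exponent $\lambda$. For $\ell\in\Z/a\Z$ put $\lambda_\ell=\{p^{a-\ell}\lambda\}$. The integers $K_\ell=p\lambda_{\ell+1}-\lambda_\ell$ are the base $p$ digits of $(q-1)\lambda$. Choose compatible roots of $\gamma$ and define
\[
N_\ell=\Bigl(\gamma^{w(j+\lambda_\ell)-w(i+\lambda_{\ell+1})}F^{\tau^\ell}_{pi+K_\ell-j}(\gamma)\Bigr)_{i,j\in\Lambda},\qquad N=N_{a-1}\cdots N_0 .
\]
Since $w$ is homogeneous and subadditive, row $i$ of $N_\ell$ has $\ord_\gamma\geq(p-1)w(i+\lambda_{\ell+1})$. Dwork's trace formula (see \cite{AS} or \cite[Section 3.2]{BFZ}) reads
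\[
L(P,\chi;T)=\det(1-TN)/\det(1-qTN).
\]
So $\det(1-TN)=\prod_{m\geq0}L(P,\chi;q^mT)$. As the slopes of $L$ lie in $[0,1]$, the polygon of $\det(1-TN)$ agrees with $\NP(P,\chi)$ on $[0,n]$.

The coefficient of $(-T)^k$ in $\det(1-TN)$ is $\Tr\bigwedge^kN$, so the row estimates give $\NP(P,\chi)\geq\HS(\chi)$. The endpoints agree. Indeed, $L(-P,\chi^{-1};T)$ is the complex conjugate of $L(P,\chi;T)$. So their polygons have terminal heights adding up to $n$ (to $n-1$ if $d_2=0$ and $\chi=1$), and so do $\HS(\chi)$ and $\HS(\chi^{-1})$.

Fix $1\leq k<n$ and put $R_\ell=\gamma^{-(p-1)W(\lambda_{\ell+1})}\bigwedge^kN_\ell$. Row $I$ of $R_\ell$ satisfies
\begin{equation}\label{E:rows}
\ord_\gamma\geq(p-1)\Bigl(\sum_{i\in I}w(i+\lambda_{\ell+1})-W(\lambda_{\ell+1})\Bigr)\geq0,
\end{equation}
and we have
\begin{equation}\label{E:upper}
\NP(P,\chi)(k)-\HS(\chi)(k)\leq\frac{\ord_\gamma\Tr(R_{a-1}\cdots R_0)}{a(p-1)}.
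\end{equation}
The trace will be bounded by isolating one term, as in \cite{LZ,BFZ}.

\begin{lemma}\label{L:dominant}
Let $B_1,\dots,B_b$ be cyclically composable nuclear matrices with integral entries, and mark one element in each index set. Suppose that in each matrix the marked entry has $\ord_\gamma\leq C_1$, and the unmarked rows have $\ord_\gamma>2C_1$. Then $\ord_\gamma\Tr(B_b\cdots B_1)\leq bC_1$.
\end{lemma}

\begin{proof}
A term of the trace with $m\geq1$ unmarked indices differs from the fully marked term in at most $2m$ factors. These factors contribute at most $2mC_1$ to the valuation of the marked term, and more than $2mC_1$ to that of the other. So the marked term dominates.
\end{proof}

\begin{remark}\label{R:Kl}
Let $P=x+c/x$ with $c\in\F_p^\times$, let $p\equiv2\bmod3$ with $p>5$, and let $\chi$ be the character of $\F_{p^2}^\times$ of exponent $1/3$. Then
\[
S_1(P,\chi)=(p^2-1)\sum_{i\in-\frac13+\Z,\ j\in\frac13+\Z}F_{pi-j}(\gamma)F_{pj-i}(\gamma).
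\]
The term $(i,j)=(-\frac13,\frac13)$ has $\ord_\gamma=2(p+1)/3$. Every other term has $\ord_\gamma\geq(p-1)(|i|+|j|)\geq p-1$. So the first slope is $\frac13+\frac{2}{3(p-1)}$, and the same holds for $\chi^p=\chi^{-1}$. This proves the claim in Remark \ref{R:correction}. It also shows that the order $1/p$ in \eqref{E:main} is best possible.
\end{remark}

\section{Twisted exponential integrals}\label{S:4}

In this section $P\in\A(\C)$ and $\lambda\in\C$.

\subsection{The differential system}

A \emph{solution} for $(P,\lambda)$ is a family $y=(y_j)_{j\in\Lambda}$ of holomorphic functions of $t$ on the universal cover of $\C^\times$ such that
\begin{equation}\label{E:system}
(j+\lambda)y_j+t\sum_iia_iy_{j+i}=0,\qquad y_j'=\sum_ia_iy_{j+i}.
\end{equation}
We view $y$ as the linear form $x^j\mapsto y_j$. Let $J=J_+\oplus J_-$, where $J_+$ is spanned by $1,\dots,x^{d_1-1}$ and $J_-$ by $x^{-1},\dots,x^{-d_2}$. By the first equation, $y$ is determined by its restriction to $J$.

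For $f\in J$, division by $xP'$ gives
\begin{equation}\label{E:division}
Pf=Af+xP'\cdot Gf,\qquad Af\in J .
\end{equation}
For $j\geq0$, $Gx^j$ is $x^j/d_1$ plus a combination of $1,\dots,x^{j-1}$. For $j<0$, it is $-x^j/d_2$ plus a combination of $x^{j+1},\dots,x^{-1}$. Put $H=(x\frac d{dx}+\lambda)G$. This operator preserves $J_+$ and $J_-$, and is triangular on each. For $0\leq\lambda<1$ its diagonal entries are the $w(j+\lambda)$. As an element of $J^*$, a solution satisfies
\begin{equation}\label{E:ode}
y'=(A^\top-H^\top/t)\,y .
\end{equation}
The pole at $0$ is simple. So formal solutions of \eqref{E:system} with entries in $t^\rho\,\C((t))$, $\rho\in\C$, converge and are solutions.

For $\mathbf y=(y^1,\dots,y^k)$ and a $k$-element set $I\subset[-d_2,d_1)$ we put
\[
\Delta(\mathbf y,I)=\det(y^i_j)_{1\leq i\leq k,\,j\in I}.
\]

\begin{proposition}\label{P:separated}
Let $P$ be separated and $\lambda$ arbitrary. Let $y^1,\dots,y^k$ be linearly independent solutions, and let $I$ be an interval, starting at $0$ if $d_2=0$. Then $\Delta(\mathbf y,I)$ is not identically zero.
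\end{proposition}

\begin{proof}
Let $A$ and $H$ act on $\bigwedge^kJ$ as derivations, and put $f_0=\bigwedge_{j\in I}x^j$. Evaluation at the roots of $x^{d_2+1}P'$ diagonalizes $A$. The eigenvalues of $A$ on $\bigwedge^kJ$ are the sums of $k$ of the $c_i$, and they are distinct. The coordinates of $f_0$ in the eigenbasis are nonzero Vandermonde determinants. Hence the vectors $A^mf_0$ span $\bigwedge^kJ$.

Put $f_{m+1}=f_m'+(A-H/t)f_m$. Then $f_m=A^mf_0+O(1/t)$, so the $f_m(t)$ also span for large $t$. The $m$-th derivative of $\Delta(\mathbf y,I)$ is $\langle y^1\wedge\dots\wedge y^k,f_m\rangle$, and these cannot all vanish.
\end{proof}

\subsection{Vanishing cycles}

For the rest of Section \ref{S:4}, assume $d_2\geq1$ and $u=\exp(2\pi\ii\lambda)\neq1$. The map $P\colon\C^\times\to\C$ is finite of degree $n$. Let $\Sigma$ be its set of critical values. Let $\cF$ be the local system on $\C\smallsetminus\Sigma$ whose germs at $z$ are the families $v=(v_x)_{P(x)=z}$, each $v_x$ being a constant multiple of a branch of $x^\lambda$. For real $\lambda$ it is unitary, with the branches on different sheets orthonormal.

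Let $V$ be the space of sections of $\cF$ on the universal cover of a punctured neighborhood of $\infty$, and let $M$ be the counterclockwise monodromy on $V$. It is diagonalizable. Its eigenvalues are the $d_1$-th roots of $u$ and the $d_2$-th roots of $u^{-1}$, so $M-1$ is invertible.

Call $\theta\in\R$ \emph{admissible} if the numbers $\operatorname{Im}(c\exp(-\ii\theta))$, $c\in\Sigma$, are distinct. Number $\Sigma=\{c_1,\dots,c_r\}$ so that they increase. We continue elements of $V$ inward from $\arg z=\theta$ along the ray $c_i+\exp(\ii\theta)\R_{>0}$. Let $M_i$ be the resulting monodromy around $c_i$, and put
\[
V_i=(M_i-1)V,\qquad M_{>i}=M_{i+1}\cdots M_r .
\]
Each $M_i$ has finite order. A critical point of ramification index $m$ above $c_i$ contributes to $M_i|V_i$ the $m$-th roots of unity other than $1$. In particular $\sum\dim V_i=n$.

We have $M=M_1\cdots M_r$, so $M-1=\sum_i(M_i-1)M_{>i}$. It follows that $V=\bigoplus V_i$, and that the projectors $\pr_i$ satisfy
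\begin{equation}\label{E:pr}
\pr_i(M-1)=(M_i-1)M_{>i}.
\end{equation}
The paths to $c_i$ for $\theta$ and for $\theta+\pi$ differ by a loop around $c_{i+1},\dots,c_r$. So for $\theta+\pi$ the summand attached to $c_i$ is $M_{>i}^{-1}V_i$. For $\theta+2\pi$ it is $M^{-1}V_i$.

Let $\fa\subset\mathfrak{gl}(V)$ be the Lie algebra generated by the scalars and the operators
\[
A_{\theta,\varphi}=\sum_i\varphi(c_i)\pr_i ,
\]
for all admissible $\theta$ and all additive maps $\varphi\colon\C\to\C$. Write $A_\theta$ when $\varphi$ is the identity. The operator $M$ normalizes $\fa$.

\begin{lemma}\label{L:irreducible}
If $\cF$ is irreducible, then $\fa$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
The associative algebra generated by $\fa$ contains the $\pr_i$. By \eqref{E:pr} and descending induction on $i$, a subspace stable under $\fa$ and $M$ is stable under every $M_i$. So it is $0$ or $V$. Applying this to the socle shows that $V$ is a semisimple $\fa$-module.

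The commutant of $\fa$ is spanned by elements $X\neq0$ with $MXM^{-1}=\zeta X$ for some $\zeta\in\C$. The kernel of such an $X$ is stable under $\fa$ and $M$, so $X$ is invertible. Then
\[
\Tr(\pr_rM)=\Tr(X^{-1}\pr_rMX)=\zeta\Tr(\pr_rM).
\]
By \eqref{E:pr} this trace is $\Tr(M_r|V_r)$, which is minus the number of critical points above $c_r$. So $\zeta=1$, and $X$ is a scalar by Schur's lemma.
\end{proof}

For a section $v$ of $\cF$ and a Laurent polynomial $f$, put
\[
Y_v(f)(z)=\sum_{P(x)=z}\frac{v_xf(x)}{xP'(x)}.
\]
For $v\in V_i$ and $|\arg t+\theta-\pi|<\pi/2$, put
\begin{equation}\label{E:laplace}
y_v(f)(t)=\int_{c_i+\exp(\ii\theta)\R_{>0}}\exp(tz)\,Y_v(f)(z)\,dz .
\end{equation}
Extend this linearly to $v\in V$. Then $y_v(f)$ is the integral of $x^\lambda f\exp(tP)\,dx/x$ over a twisted chain in $\C^\times$ which has no finite boundary and whose ends are given by $v$. So $y_v$ satisfies \eqref{E:system}.

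Because $u\neq1$, the homology of $\C^\times$ twisted by $x^\lambda$ vanishes, and the integral depends only on the ends. Rotating the ends continues $y_v$ analytically, and shows that it is independent of $\theta$. We obtain maps $\Psi(t)\colon V\to J^*$, $v\mapsto y_v(t)$, with
\[
\Psi(t\exp(-2\pi\ii))=\Psi(t)M .
\]

Let $H_\theta$ be the operator with eigenvalues in $(0,1)$ such that $\exp(2\pi\ii H_\theta)=\bigoplus_iM_i|V_i$. As $t\to\infty$ in closed subsectors of the above sector,
\begin{equation}\label{E:infinity}
\Psi(t)=(\Phi_\theta+O(1/t))\exp(tA_\theta)\,t^{-H_\theta},\qquad\Phi_\theta\text{ invertible}.
\end{equation}
To see this, write $P-c_i=\eta^m$ and $x^\lambda f\,dx/x=\sum_{l\geq1}b_l(f)\eta^{l-1}d\eta$ near a critical point. For $0<l<m$, the eigenvector $v$ supported at this point with eigenvalue $\exp(2\pi\ii l/m)$ can be scaled so that
\[
Y_v(f)=\sum_{l'\equiv l\bmod m}b_{l'}(f)(z-c_i)^{l'/m-1}.
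\]
By Watson's lemma, $y_v(f)$ is a nonzero constant times $\exp(c_it)t^{-l/m}(b_l(f)+O(1/t))$. The forms $b_l$ with $0<l<m$, taken at all critical points, are a basis of the dual of $\C[x^{\pm1}]/(xP')\cong J$. This proves \eqref{E:infinity}. In particular $\Psi$ is a fundamental solution of \eqref{E:ode}.

\subsection{The operators $A$ and $H$}\label{S:4.3}

\begin{proposition}\label{P:constant}
Let $0<\lambda<1$ and let $\cF$ be irreducible. Then $\Psi(t)\fa\Psi(t)^{-1}$ is independent of $t$, and it contains $A^\top$ and $H^\top$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:irreducible}, Section \ref{S:2} applies to $\fa$. The eigenvalues of $H$ lie in $(0,1)$, so no two differ by a nonzero integer. Hence
\begin{equation}\label{E:zero}
\Psi(t)=Z(t)\,t^{-H_0},
\end{equation}
where $Z$ is holomorphic and invertible at $0$, the eigenvalues of $H_0$ lie in $(0,1)$, and $\exp(2\pi\ii H_0)=M$.

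\emph{Step 1: $H_0\in\fa$.} Define $S$ and $\dagger$ from $M$ as in Lemma \ref{L:log}, and let $*$ be the Hermitian adjoint. Then $X^\dagger=(1-M^{-1})X^*(1-M^{-1})^{-1}$. Taking adjoints in \eqref{E:pr} gives
\begin{equation}\label{E:adjoint}
(1-M^{-1})\pr_i^*=M_{>i}^{-1}(1-M_i^{-1}).
\end{equation}
So $\pr_i^\dagger$ has image $M_{>i}^{-1}V_i$. This means that the $\pr_i^\dagger$ are the projectors for $\theta+\pi$. Thus $A_{\theta,\varphi}^\dagger=A_{\theta+\pi,\bar\varphi}$, and Lemma \ref{L:log} gives $H_0\in\fa$.

\emph{Step 2: $H_\theta\in\fa$.} By Step 1, $S(V_i,M_{>j}^{-1}V_j)=0$ for $i\neq j$. The operator $M_{>j}^{-1}-1$ has image in $\sum_{l>j}V_l$. Descending induction on $j$ gives $S(V_i,V_j)=0$ for $j>i$.

Now let $v,v''\in V_i$ and $v'=(1-M_i^{-1})v''$. By \eqref{E:adjoint},
\[
S(v,v')=S(v,M_{>i}^{-1}v')=(v,\pr_i^*v'')=(v,v'')=((1-M_i)^{-1}v,v'),
\]
where the inverse is taken on $V_i$. So $S_\theta=\bigoplus_iS|V_i$ is the form which Lemma \ref{L:log} attaches to $H_\theta$ and to the orthogonal sum of the Hermitian spaces $V_i$.

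Put $X=\sum_i\operatorname{Im}(c_i\exp(-\ii\theta))\pr_i\in\fa$. For real $\kappa$, the algebra $\fa$ is stable under the adjoint for the form $S(\exp(-\kappa X)v,\exp(\kappa X)v')$. As $\kappa\to+\infty$ this form tends to $S_\theta$, which is nondegenerate. So $\fa$ is stable under the adjoint for $S_\theta$, and $H_\theta\in\fa$.

\emph{Step 3.} Let $\Pi$ be the projector of $\mathfrak{gl}(V)$ onto $\fa$ which is orthogonal for the trace form. It commutes with $\Ad M$ and with $\Ad\exp(\fa)$. Therefore
\[
\Ad\Psi(t)\circ\Pi\circ\Ad\Psi(t)^{-1}
\]
is a single-valued holomorphic function on $\C^\times$. It is bounded near $0$ by \eqref{E:zero} and Step 1. It is bounded near $\infty$ by \eqref{E:infinity} and Step 2. By Liouville's theorem it is constant, and so is its image $\Psi(t)\fa\Psi(t)^{-1}$.

Differentiating, we see that $A^\top-H^\top/t$ normalizes this algebra for every $t$. Hence it belongs to it.
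\end{proof}

\subsection{The Lie algebra for primitive $P$}

\begin{theorem}\label{T:large}
Let $P$ be primitive. If $\lambda$ is real with $e\lambda\notin\Z$, or if $u$ is transcendental, then $\fa$ is large.
\end{theorem}

\begin{proof}
Fix a branch of $\log x$ on each sheet. In the resulting basis of $V$, the $M_i$ are monomial matrices whose nonzero entries are powers of $u$, with exponents independent of $\lambda$. So an automorphism $\sigma$ of $\C$, applied to matrix entries, carries the algebra of $(P,u)$ to that of $(P,\sigma u)$. We may therefore assume $0<\lambda\leq\frac12$ and $e\lambda\notin\Z$.

We use the following observation twice. Consider a component of a curve $P(x)=\pm P(x')+b$ with $b\in\C$. At a place where $(x,x')=(\infty,0)$, the orders of $x$ and $x'$ are $-D/d_1$ and $D/d_2$, and symmetrically at $(0,\infty)$. At all other places the two orders are equal. So either $x/x'$ has order $\pm e$ somewhere, or it is constant.

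\emph{Step 1: $\cF$ is irreducible.} An endomorphism of $\cF$ is a section of the local system $(x/x')^\lambda$ on the curve $P(x)=P(x')$. Since $e\lambda\notin\Z$, it vanishes on the components where $x/x'$ is not constant. Since $P$ is primitive, only the diagonal remains. So all endomorphisms of the unitary local system $\cF$ are scalars, and $\cF$ is irreducible.

\emph{Step 2: an element of small rank.} Let $\mathfrak b\subset\mathfrak{gl}(J)$ be the transpose of the algebra in Proposition \ref{P:constant}. It suffices to show that $\mathfrak b$ is large. By \eqref{E:gap}, the eigenvalues $w_j=w(j+\lambda)$ of $H$ are distinct. Put
\[
\delta=w_{-d_2}-w_0=1-e\lambda/D\notin\tfrac1D\Z ,
\]
and let $X$ be the component of $A$ in the $\delta$-eigenspace of $\ad H$. It is nilpotent, and it lies in $\mathfrak b$ because $A$ and $H$ do.

The vector $1\in J$ is an eigenvector of $H$ for $w_0$. The coefficient of $x^{-d_2}$ is an eigenvector of $H^\top$ for $w_{-d_2}$. In $A1=P-xP'/d_1$ this coefficient is $(1+d_2/d_1)a_{-d_2}\neq0$. Hence $X1\neq0$.

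Suppose $w_{j'}-w_j=\delta$. Then exactly one of $j,j'$ is negative. If $j'<0$, then $w_{j'}\leq w_{-d_2}$ and $w_j\geq w_0$, so $(j,j')=(0,-d_2)$. If $j<0$, then
\[
\delta\leq w_{d_1-1}-w_{-1}=1-e(1-\lambda)/D ,
\]
which forces $\lambda=\frac12$ and $(j,j')=(-1,d_1-1)$. So for $\lambda<\frac12$ the element $X$ has rank one, and Lemma \ref{L:rank}(i) ends the proof.

\emph{Step 3: $\lambda=\frac12$.} Now $e$ is odd and $X$ has rank at most two. We exclude the last two alternatives of Lemma \ref{L:rank}(ii).

Suppose $J=J_1\otimes\C^2$. The eigenlines of $H$ then fall into pairs whose eigenvalues differ by a fixed number $\mu$. If $\mu\notin\frac1D\Z$, each pair meets both $J_+$ and $J_-$. Then $d_1=d_2$ and $e=2$, which is false. So $\mu\in\frac1D\Z$, and by \eqref{E:gap} each pair lies in $J_+$ or in $J_-$. As $\delta\neq0,\pm\mu$, the element $X$ has no component in $\fsl_2$. It is therefore nonzero on the partner of the line $\C\cdot1$. But by Step 2 it kills all other eigenlines in $J_+$, a contradiction.

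Suppose $J$ is self-dual. Since $\Tr H=n/2$, some isomorphism $J^*\to J$ carries $(H^\top,A^\top)$ to $(1-H,b-A)$, where $b\in\C$. By \eqref{E:division} we have $zY_v(f)=Y_v(Af)+\sum_xv_x\,Gf(x)$. Differentiating gives
\[
(z-A^\top)Y_v'=(H^\top-1)Y_v .
\]
The map $v\mapsto Y_v|J$ is injective by Vandermonde's formula, so $\cF$ is the sheaf of solutions of this system. The pairing $\langle(z-A^\top)Y,\tilde Y\rangle$ identifies the dual $\cF^\vee$ with the sheaf of solutions of $(z-A)\tilde Y'=-H\tilde Y$. Our isomorphism, followed by $z\mapsto b-z$, turns the first system into the second. So $\cF^\vee$ is the pullback of $\cF$ under $z\mapsto b-z$.

Hence $xx'$ has a square root on some component of $P(x)+P(x')=b$, and so does $x/x'$. Since $e$ is odd, $x/x'$ is a constant $\zeta$, with $\zeta^{d_1}=\zeta^{d_2}=-1$. Computing $\zeta^D$ in two ways shows that $e=D/d_1+D/d_2$ is even, a contradiction.
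\end{proof}

\begin{lemma}\label{L:gl}
If $P$ is separated, $n\geq3$ and $\lambda\in\R\smallsetminus\Z$, then $\fa=\mathfrak{gl}(V)$.
\end{lemma}

\begin{proof}
Each $M_i$ is a unitary reflection, and the line $V_i$ is supported on two sheets. These pairs of sheets form a connected graph on $n\geq3$ vertices. Two of the lines are not orthogonal if they share exactly one sheet. A subspace stable under the monodromy contains $V_i$ or is orthogonal to it, for each $i$, and by connectedness the same alternative holds for all $i$. So $\cF$ is irreducible, and by Lemma \ref{L:irreducible} so is $\fa$.

The differences $c_i-c_j$ with $i\neq j$ are distinct. Since $\fa$ is stable under $\ad A_\theta$, it is spanned by diagonal matrices and elementary matrices $E_{ij}$. By irreducibility, the pairs $(i,j)$ which occur form a strongly connected directed graph. Taking brackets along paths gives every $E_{ij}$.
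\end{proof}

\subsection{Nonvanishing of minors}

Let $(\tilde P,\tilde\lambda)$ be a second pair with $\tilde\lambda\notin\Z$, and mark its objects with a tilde. Multiplying the functions $y_v(f)$ and $\tilde y_{\tilde v}(f)$ defines a linear map from $V^{\otimes k}\otimes\tilde V^{\otimes\tilde k}\otimes J^{\otimes(k+\tilde k)}$ to functions of $t$.

\begin{lemma}\label{L:relations}
Let $\theta$ be admissible for both pairs. The kernel of this map is stable under $(A_{\theta,\varphi},\tilde A_{\theta,\varphi})$, acting as a derivation on the factors $V$ and $\tilde V$.
\end{lemma}

\begin{proof}
Grade the tensor product by the sum $b$ of the critical values attached to the factors. The operator acts on degree $b$ by $\varphi(b)$, so it suffices to show that the kernel is graded.

By \eqref{E:laplace}, an element of degree $b$ maps to the Laplace transform of a sum of convolutions on the ray $b+\exp(\ii\theta)\R_{>0}$. This sum is holomorphic in a thin sector around the ray, has polynomial growth, and is a convergent Puiseux series near $b$. So its transform is either zero or asymptotic to $\kappa t^{-\alpha}\exp(bt)$, with $\kappa\neq0$ and $\alpha\in\Q$. Along a ray on which the numbers $\operatorname{Re}(bt)$ are distinct, nonzero functions of this kind with different $b$ cannot cancel.
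\end{proof}

Independent solutions $y^i=y_{v_i}$ give a nonzero vector $\bv=v_1\wedge\dots\wedge v_k$, and
\[
\Delta(\mathbf y,I)(t)=\langle\bv,\phi_I(t)\rangle,\qquad\phi_I(t)=\bigwedge_{j\in I}\Psi(t)^\top x^j\neq0 .
\]

\begin{proposition}\label{P:minor}
Under the hypotheses of Theorem \ref{T:large}, let $y^1,\dots,y^k$ be linearly independent solutions. Then no $\Delta(\mathbf y,I)$ is identically zero.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{L:relations} with $\tilde k=0$ gives $\langle g\bv,\phi_I(t)\rangle=0$ for all $g$ in $\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$. This contradicts Lemma \ref{L:transversal}.
\end{proof}

\begin{proposition}\label{P:double}
Let both pairs satisfy the hypotheses of Lemma \ref{L:gl}. Let $\mathbf y_+,\mathbf y_-$ be bases of two different $k$-dimensional spaces of solutions for $(P,\lambda)$. Let $\tilde{\mathbf y}$ consist of $k$ independent solutions for $(\tilde P,\tilde\lambda)$. Then for any $k$-element sets $I,I_+,I_-\subset[-d_2,d_1)$, the function
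\[
\Delta(\tilde{\mathbf y},I_+)\Delta(\mathbf y_+,I)+\Delta(\tilde{\mathbf y},I_-)\Delta(\mathbf y_-,I)
\]
is not identically zero.
\end{proposition}

\begin{proof}
The pairs $(A_{\theta,\varphi},\tilde A_{\theta,\varphi})$ generate a Lie algebra. Its derived algebra maps onto $\fsl(V)$ and onto $\fsl(\tilde V)$, by Lemma \ref{L:gl} and because the projectors are locally constant in $\theta$. By Goursat's lemma the derived algebra is semisimple. Let $\Gamma$ be the corresponding connected group, and let $B\subset\Gamma$ be a Borel subgroup fixing the line of $\tilde\bv$.

Suppose the function vanishes, and fix $t$. By Lemma \ref{L:relations} we have
\[
\frac{\langle g\bv_+,\phi_I\rangle}{\langle g\bv_-,\phi_I\rangle}=-\frac{\langle g\tilde\bv,\tilde\phi_{I_-}\rangle}{\langle g\tilde\bv,\tilde\phi_{I_+}\rangle}
\]
as rational functions of $g\in\Gamma$. The right side is unchanged by $g\mapsto gb$ for $b\in B$. Hence $\bv_+/\bv_-=b\bv_+/b\bv_-$ as rational functions on the Grassmannian of $k$-planes in $V^*$. The zeros and the poles of this function are distinct irreducible Schubert divisors, and they determine the lines of $\bv_+$ and $\bv_-$. So $B$ fixes two different $k$-planes in $V$. This is impossible, since $B$ maps onto a Borel subgroup of $\mathrm{SL}(V)$.
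\end{proof}

\section{Asymptotic behavior of $\NP(P,\chi)$}\label{S:5}

Fix $1\leq k<n$. Let $P\in\A(\overline\F_p)$, and let $\lambda,\lambda'\in[0,1)$ be such that $K=p\lambda'-\lambda$ is an integer. For $I$ minimal for $\lambda$ and $I'$ minimal for $\lambda'$, put
\[
\Delta_P(I',I)=\det\bigl(F_{pi+K-j}(t)\bigr)_{i\in I',\,j\in I}.
\]
Its order in $t$ is at least $pW(\lambda')-W(\lambda)$. Its \emph{excess} is the amount by which the order of its reduction modulo $p$ exceeds this bound.

\begin{proposition}\label{P:excess}
There is a constant $C_1=C_1(d_1,d_2)$ such that the following hold for $p>C_1$.
\begin{enumerate}
\item[(a)] If $d_2\geq1$, $P$ is primitive and $\|e\lambda'\|>C_1/p$, then $\Delta_P(I',I)$ has excess at most $C_1$.
\item[(b)] The same bound holds for all $\lambda,\lambda'$ if $P$ is separated.
\item[(c)] Let $d_2\geq1$ and $n\geq3$, and let $P,\tilde P$ be separated. Let $\lambda,\lambda',\lambda''\in\frac1e\Z\cap(0,1)$, with $p\lambda'-\lambda$ and $p\lambda''-\lambda'$ integers. Let $I$ and $I''$ be minimal for $\lambda$ and $\lambda''$, and suppose $\lambda'$ has two minimal sets $I'_\pm$. Then
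\[
\Delta_{\tilde P}(I'',I'_+)\Delta_P(I'_+,I)+\Delta_{\tilde P}(I'',I'_-)\Delta_P(I'_-,I)
\]
has excess at most $C_1$ over the bound $pW(\lambda'')+(p-1)W(\lambda')-W(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose one of the statements has a counterexample for each $C_1=1,2,\dots$. Fix a nonprincipal ultrafilter on this sequence. Along it, data taking finitely many values, such as the minimal sets, are constant. The ultraproduct of the fields $\overline\F_p$ has characteristic zero. Let $P^*$ and $\lambda^*$ be the limits of $P$ and of $-K$ in this field. Then $P^*$ lies in $\A$, and it is primitive or separated if the $P$ are.

\emph{Step 1: rows give solutions.} For $i\in I'$, or $i\in I'_+\cup I'_-$ in case (c), put
\[
m_i=pi+K,\qquad o_i=\lfloor w(m_i)\rfloor=p\,w(i+\lambda')+O(1).
\]
For $j\in\Lambda$, the series $t^{-o_i}F_{m_i-j}\bmod p$ has order at least $-w(j)$. Its coefficientwise limit is therefore a Laurent series $z^i_j$. Let $\rho_i$ be the limit of $o_i\bmod p$, and put $y^i=t^{\rho_i}z^i$.

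Modulo $(p,t^p)$ we have $\sum F_mX^m\equiv\exp(tP(X))$. Hence, modulo $(p,t^{p-1})$,
\[
mF_m\equiv t\sum_lla_lF_{m-l},\qquad F_m'\equiv\sum_la_lF_{m-l}.
\]
By Lemma \ref{L:weights}, $p-o_i\to\infty$. So $y^i$ is a formal solution of \eqref{E:system} for $(P^*,\lambda^*)$. In case (c) we treat $\tilde P$ and $I''$ in the same way.

All these coefficients lie in a countable field, which we embed in $\C$. If $\lambda^*$ is transcendental, we choose its image so that $\exp(2\pi\ii\lambda^*)$ is transcendental as well. If $\lambda^*$ is algebraic and irrational, then $\exp(2\pi\ii\lambda^*)$ is transcendental by the Gelfond-Schneider theorem.

\emph{Step 2: the solutions are independent.} It suffices to show that the $z^i$ are independent over $\C((t))$. Along the ultrafilter each $m_i$ tends to $+\infty$, tends to $-\infty$, or is constant. The last case occurs for at most one $i$.

Suppose $m_i\to+\infty$, and put $\epsilon_i=m_i/d_1-o_i$. Then $\ord_tz^i_j\geq\epsilon_i-j/d_1$. Equality holds exactly when $j\equiv m_i\bmod d_1$, because $F_{ld_1}$ has leading term $\hat a_{d_1}^lt^l/l!$ for $0\leq l<p$. The indices $i$ in question lie in $[0,d_1)$, so their $m_i$ are distinct modulo $d_1$.

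Consider a nontrivial combination $\sum f_iz^i$ of these rows, and let $i_0$ minimize $\ord_tf_i+\epsilon_i$. For $j\equiv m_{i_0}\bmod d_1$, entry $j$ of the combination has order exactly $\ord_tf_{i_0}+\epsilon_{i_0}-j/d_1$. This tends to $-\infty$ as $j\to+\infty$. The entries of the remaining rows have order bounded below for $j\geq0$. So no row with $m_i\to+\infty$ occurs in a linear relation.

Letting $j\to-\infty$ excludes the rows with $m_i\to-\infty$ in the same way. A row with constant $m_i$ is nonzero, since $F_0(0)=1$.

\emph{Step 3.} In case (a), the distance from $eK$ to $p\Z$ is at least $p\|e\lambda'\|-e$, which tends to $\infty$. So $e\lambda^*\notin\Z$. Whether or not $\lambda^*$ is rational, Proposition \ref{P:minor} now gives $\det(z^i_j)_{i\in I',j\in I}\neq0$. In case (b), Proposition \ref{P:separated} gives the same conclusion. A nonzero coefficient of this determinant bounds the excess along the ultrafilter, which is a contradiction.

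In case (c) we have $\lambda^*=\lambda$, and the parameter of the second pair is $\lambda'$. The two indices $i_\pm$ in which $I'_+$ and $I'_-$ differ have equal weights. So $o_{i_+}-o_{i_-}$ is a constant integer, equal to $\rho_{i_+}-\rho_{i_-}$. The normalized limit of the sum in (c) is therefore a power of $t$ times the function in Proposition \ref{P:double}. It is nonzero, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Take $C$ large in terms of $C_1$ and $D$. The hypothesis forces $p>2C$. By Section \ref{S:3} it remains to bound \eqref{E:upper} for $1\leq k<n$.

Suppose a series in $\Z_q[[t]]$ has order at least $b$, and its reduction has order $b'<b+p-1$. Then its value at $\gamma$ has $\ord_\gamma=b'$. So an entry of $R_\ell$ indexed by minimal sets has $\ord_\gamma$ equal to the corresponding excess, provided the excess is less than $p-1$.

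By \eqref{E:gap}, $h_{k+1}(\lambda_\ell)-h_k(\lambda_\ell)\geq\|e\lambda_\ell\|/D>C/(pD)$. So each $\lambda_\ell$ has a single minimal set, which we mark. By \eqref{E:rows}, the unmarked rows of $R_\ell$ have $\ord_\gamma>2C_1$. By Proposition \ref{P:excess}(a), applied to the Frobenius conjugates of $P$, the marked entries have $\ord_\gamma\leq C_1$. Lemma \ref{L:dominant} bounds \eqref{E:upper} by $C_1/(p-1)$.

Finally, if $\chi$ has order $s$ and $\chi^e\neq1$, then $\|ep^\ell\lambda\|\geq1/s$ for all $\ell$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Here $d_2=0$ or $e\lambda\in\Z$. So for each $\ell$ all differences of weights lie in $\frac1D\Z$, and the nonminimal rows of $R_\ell$ have $\ord_\gamma\geq(p-1)/D>2C_1$. Fix $1\leq k<n$, and call $\ell$ \emph{tied} if $\lambda_\ell$ has two minimal sets. If no $\ell$ is tied, the previous proof applies, with Proposition \ref{P:excess}(b) in place of (a). This covers $d_2=0$. Assume now that some $\ell$ is tied.

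Suppose $p\lambda\equiv\lambda\bmod\Z$. Then every $\ell$ is tied, and $\HS(\chi)$ is linear on $[k-1,k+1]$. Each of $k\pm1$ is an endpoint of $[0,n]$ or has no ties, so \eqref{E:main} holds there. It holds at $k$ by convexity.

Suppose $p\lambda\not\equiv\lambda\bmod\Z$. Then $n\geq e\geq3$, and no $\lambda_\ell$ is zero. By Lemma \ref{L:weights}, no two consecutive indices are tied. For each tied $\ell$, replace the two factors $R_\ell$ and $R_{\ell-1}$ in the cyclic product by the single factor $R_\ell R_{\ell-1}$. Each remaining index set has one minimal set, which we mark. Up to terms with $\ord_\gamma>2C_1$, the marked entry of $R_\ell R_{\ell-1}$ is the normalized value at $\gamma$ of the sum in Proposition \ref{P:excess}(c). So it has $\ord_\gamma\leq C_1$, and Lemma \ref{L:dominant} applies again.
\end{proof}

\section{Newton polygons for $P(x^s)$}\label{S:6}

\begin{proof}[Proof of Theorem \ref{T:3}]
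Enlarge $\F_q$ so that $s\mid q-1$. By orthogonality of characters,
\[
L(P(x^s);T)=\prod_{\chi^s=1}L(P,\chi;T).
\]
The exponents of these characters are the numbers $r/s$ with $0\leq r<s$. Whenever \eqref{E:main} holds, the $k$-th slope of $L(P,\chi;T)$ is within $C/p$ of $\bar h_k(r/s)$.

(i) The factors with $\chi^e=1$ multiply to $L(P(x^{s_0});T)$. Theorem \ref{T:1} applies to all the others.

(ii) If $d_2=0$, Theorem \ref{T:2} applies to every factor. If $d_2\geq1$, it applies to the factors with $\chi^e=1$, and Theorem \ref{T:1} applies to the rest. Sorting two lists of numbers does not increase their largest termwise difference.
\end{proof}

\section{Exceptional characters and further questions}\label{S:7}

\subsection{Sharpness of Theorem \ref{T:1}}

\begin{proposition}\label{P:sharp}
Let $d_2\geq1$ and $\gcd(d_1,d_2)\geq4$. Let $P=(x+1)^n/x^{d_2}$, which is primitive, and let $p\equiv-1\bmod n$ and $q=p^2$. For every $\chi$ with $\chi^e=1$, some slope of $\NP(P,\chi)$ differs from the corresponding slope of $\HS(\chi)$ by at least $1/(2n)$.
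\end{proposition}

\begin{proof}
There are $\gcd(d_1,d_2)$ characters $\rho$ with $\rho^n=1$ and $\rho^{-d_2}=\chi$. At least three of them are nontrivial. For each of these, the Kummer sheaves satisfy $P^*\mathcal L_\rho\cong\mathcal L_\chi$ away from $x=-1$. The sheaf $P_*\mathcal L_\chi$ on the affine line is a middle extension. So it contains the direct sum of these $\mathcal L_\rho$, extended by zero, as a direct summand.

Hence the Gauss sums of these $\rho$ occur, up to sign, among the reciprocal roots of $L(P,\chi;T)$. They have slope $\frac12$ by Stickelberger's theorem, since $\rho^p=\rho^{-1}$. On the other hand, among three consecutive weights two belong to the same pole. So $\bar h_{k+2}(\lambda)-\bar h_k(\lambda)\geq1/n$ for all $k$.
\end{proof}

\subsection{Open questions}

A complete answer would give the limit polygon for every $P$ and every $s$. For two poles, Theorem \ref{T:3} leaves only the divisors $s$ of $e$, for $P$ outside $\cU$. In Proposition \ref{P:sharp} the failure is caused by the reducibility of $P_*\mathcal L_\chi$. We do not know whether irreducibility of this sheaf suffices for \eqref{E:main} when $\chi\neq1$ and $\chi^e=1$.

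We also do not know whether the condition $p>Cs$ can be removed from Theorem \ref{T:3}(ii) when $d_2\geq1$. For larger $s$, the weights $h_k(\lambda_\ell)$ and $h_{k+1}(\lambda_\ell)$ can be within $O(1/p)$ of each other for many consecutive $\ell$. Our method would then need a version of Proposition \ref{P:excess}(c) for long products, with a bound linear in their length.

\end{document}
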